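\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Relativistic baryons in the holographic Skyrme model: resonance production and pair creation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute baryon form factors at momentum transfers of the order of the baryon mass in the five-dimensional effective theory of the holographic Skyrmion, keeping the whole tower of vector mesons. For large baryon mass we obtain the transition form factors to highly excited nucleons, with their prefactors, for all $0<x<1$ in the Bjorken variable. The inelastic strength concentrates at $x=1/2$. We also obtain the elastic form factors in the timelike region, below and above the baryon--antibaryon threshold. This determines the exponent that suppresses pair creation at large $N_c$. All exponents are built from a single elliptic integral, and the elastic one differs from the result of boosting a static baryon.
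\end{abstract}

\section{Introduction}

In the Skyrme model \cite{Skyrme,ANW} and its holographic extension \cite{SS,HSSY}, a baryon is a soliton whose mass $M$ grows like $N_c$. At small momentum transfer $Q$ its form factors are Fourier transforms of static densities. At larger $Q$ it is customary to boost the static solution to the Breit frame \cite{LP,Ji,Holzwarth}. Boschi-Filho, Braga, Ihl and Torres \cite{BBIT} cast the boosted collective wavefunctions in Dirac form and derived elastic form factors with vector meson dominance, in agreement with \cite{HSS}. The same spinors were used for the production of low-lying resonances in \cite{B1,B2}. In these works the internal wavefunction of the baryon remains nonrelativistic. Hong, Rho, Yee and Yi \cite{HRYY1} instead described the small holographic soliton by a five-dimensional Dirac field, and evaluated its elastic form factors for $Q^2\lesssim1\,{\rm GeV}^2$ with four vector mesons \cite{HRYY2}.

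Much less is known for $Q\sim M$. Semiclassical form factors are then governed by the forced soliton equation of \cite{MPR}, and the explicit results known to us are for integrable models in $1+1$ dimensions \cite{Weisz}. On the timelike side, Witten argued that $e^+e^-\to B\bar B$ is exponentially small in $N_c$ \cite{Witten}. Soliton pair creation has been bounded in \cite{PR} and computed numerically for collisions in $1+1$ dimensions \cite{DL}.

The aim of this paper is to treat, in the theory of \cite{HRYY1}, two processes for which $Q\sim M$ is unavoidable. One is the production of resonances whose excitation energy is of order $M$. The result is (\ref{main})--(\ref{mainM}), with the consequences (\ref{F1})--(\ref{gauss}) for inclusive scattering. The other is pair creation, for which the result is (\ref{elastic})--(\ref{threshold}). To our knowledge neither has been obtained before. The method goes back to Landau's treatment of quasi-classical matrix elements \cite{LL}, applied here to overlap integrals of the kind used by Polchinski and Strassler \cite{PS}.

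We make no expansion in the recoil velocity or in the excitation energy. We do work at tree level in a fixed effective action, and all our statements are about that action. We do not derive its validity at $Q\sim M$ from the soliton field theory.

\section{From instantons to Dirac fields}

We first recall the model, following \cite{HRYY1}. The mesons of the Sakai--Sugimoto model \cite{SS} are the Kaluza--Klein modes of a five-dimensional gauge field. Dropping the massive modes leaves the Skyrme model. The baryon is an instanton, whose holonomy gives the Skyrme field \cite{AM}. In units $M_{KK}=1$ and in the conformal coordinate $w\in(-L,L)$, the background is described by an even function $U(w)\geq1$ with
\begin{equation}
U'^2=\tfrac49\,(U^3-1),\qquad U(0)=1 .
\end{equation}
The distance to the nearest boundary is
\begin{equation}
\ell(U)=L-|w|=\frac32\int_U^\infty\frac{dv}{\sqrt{v^3-1}},\qquad
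L=\tfrac12B\big(\tfrac16,\tfrac12\big)\approx3.64 ,
\label{ell}
\end{equation}
and $U=9/r^2+O(r^4)$ as $r=L-|w|\to0$.

At large 't Hooft coupling $\lambda$ the instanton is small, and its mass at position $w$ is $MU(w)$, with $M=\lambda N_c/27\pi$. Its spin-$\frac12$ state is represented by a Dirac field with action
\begin{equation}
-\int d^4x\,dw\left\{\frac{U}{4e^2}\,{\rm tr}\,F_{ab}F^{ab}
+\bar{\mathcal B}\Big[\gamma^aD_a+MU+\frac{ig\,U}{4M}\gamma^{ab}F_{ab}\Big]\mathcal B\right\}.
\label{action}
\end{equation}
Here $D_a=\partial_a-i\mathcal A_a$, $\gamma^w=\gamma^5$, and the signature is mostly plus. We use $\bar{\mathcal B}=\mathcal B^\dagger i\gamma^0$ and $\sigma^{\mu\nu}=i\gamma^{\mu\nu}$. The Coulomb self-energy, of relative order $1/\lambda$, is omitted.

Matching to the instanton fixes the magnetic coupling only at $w=0$. We let it scale like the gauge kinetic term, whereas \cite{HRYY2} takes it constant. We consider one flavor generator at a time and strip off its charge, so that $g>0$ for the isovector current and $g=0$ for the isoscalar one.

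\section{Relativistic wavefunctions}

\subsection{Dirac equation and current matrix elements}

With $P_\pm=(1\pm\gamma^5)/2$, the modes of the baryon field are
\begin{equation}
\mathcal B=\big(f_n^+(w)P_++f_n^-(w)P_-\big)u_n(p)\,e^{ip\cdot x},\qquad
(i\gamma\cdot p+M_n)\,u_n=0,
\end{equation}
where
\begin{equation}
(\pm\partial_w+MU)f_n^\pm=M_nf_n^\mp,\qquad f_n^-(w)=f_n^+(-w).
\label{dirac}
\end{equation}
The spinors $u_n$ can be written in the $SU(2)$ collective basis of \cite{BBIT}.

The operator $\partial_w+MU$ followed by the reflection $w\to-w$ is symmetric, and its square is $-\partial_w^2+M^2U^2-MU'$. This Schr\"odinger operator has a simple discrete spectrum $M_0^2<M_1^2<\dots$. Its real eigenfunctions $f_n^+$ form an orthonormal basis and vanish faster than any power at the boundary. There is no zero mode, because $\exp(-M\int U)$ is not normalizable. Near $w=L$, (\ref{dirac}) shows that $f_n^-/f_n^+$ has the sign of $M_n$. Since $f^+_n$ has $n$ zeros, this sign is $(-1)^n$. A negative $M_n$ describes a negative-parity baryon of mass $|M_n|$, whose ordinary spinor is $\gamma^5u_n$.

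A transverse vector source $\epsilon_\mu$ with $q^2=Q^2=-t$ produces $\mathcal A_\mu=\epsilon_\mu e^{iq\cdot x}J(w)$, where $(UJ')'=Q^2UJ$ and $J(\pm L)=1$. We write
\begin{equation}
J=G_0(Q)\,j(w),\qquad j(0)=1,\quad j'(0)=0,\qquad G_0=1/j(L).
\end{equation}
The poles of $G_0$ are the vector mesons, and $G_0$ is the form factor of a static baryon at $w=0$ \cite{HSS}. The function $j$ is even in $w$ and entire in $Q^2$. Iterating its integral equation, and using that $U$ increases with $|w|$, gives $|j|\leq\cosh|Qw|$ for real $w$.

The interaction following from (\ref{action}) is
\begin{equation}
i\epsilon_\mu e^{iq\cdot x}\,\bar{\mathcal B}\Big[\gamma^\mu J+\frac{gU}{2M}\big(\sigma^{\mu\nu}q_\nu J+\gamma^\mu\gamma^5J'\big)\Big]\mathcal B .
\label{vertex}
\end{equation}
A longitudinal source gives a $w$-independent pure gauge field. Its matrix element is proportional to $(M_n-M_0)\int f_n^+f_0^+\,dw=0$. Hence the transverse projector imposed in \cite{BBIT} is automatic:
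\begin{equation}
\langle p',n|J_V^\mu|p,0\rangle=i\Big(\eta^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)\,
\bar u_n(p')\Big[\gamma_\nu F_n^D+\frac{\sigma_{\nu\lambda}q^\lambda}{M_n+M_0}F^P_n\Big]u_0(p).
\end{equation}

To find the form factors we define
\begin{equation}
\mathcal C_n=\frac12\int(f_n^+f_0^++f_n^-f_0^-)\,J\,dw,\qquad
\mathcal P_n=\frac12\int(f_n^+f_0^-+f_n^-f_0^+)\,UJ\,dw .
\label{CP}
\end{equation}
The first two terms of (\ref{vertex}) give these integrals directly. For the third we use
\begin{equation}
(f_n^+f_0^-+f_n^-f_0^+)'=-(M_n+M_0)(f_n^+f_0^+-f_n^-f_0^-),
\end{equation}
integrate by parts, and apply the equation for $J$. With $\tau=Q^2/(M_n+M_0)^2$ this gives $F_n^P=g(M_n+M_0)\mathcal P_n/2M$ and $F_n^D=\mathcal C_n+\tau F_n^P$. The Sachs form factors are therefore
\begin{equation}
G^E_n\equiv F^D_n-\tau F^P_n=\mathcal C_n,\qquad
G^M_n\equiv F^D_n+F_n^P=\mathcal C_n+(1+\tau)F_n^P .
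\label{sachs}
\end{equation}

For $M\to\infty$ at fixed $Q$, the nucleon is localized at $w=0$. Then $G_0^E\to G_0$ and $G_0^M\to(1+g)G_0$. This is the result of \cite{BBIT}, with $1+g=8m_B\Lambda/3$ in the notation used there and with the $\rho$ pole replaced by the tower. The factors $(1+\tau)^{-1}$ in the Dirac and Pauli form factors of \cite{BBIT} are singular at the pair threshold. No such pole occurs here.

In the rest of the paper we keep
\begin{equation}
\sigma=Q/2M,\qquad E=M_n/M
\end{equation}
of order one as $M\to\infty$. The integrals (\ref{CP}) then involve exponentially large cancellations, so we need the wavefunctions at complex $w$.

\subsection{The complex $w$ plane}

Let $s=\sqrt{U^2-1}$, taken with the sign of $w$. Then
\begin{equation}
h(s)\equiv\frac{dw}{ds}=\frac{3}{2U}\sqrt{\frac{U+1}{U^2+U+1}},\qquad U=\sqrt{1+s^2},\qquad
\frac1{h(0)}=\omega\equiv\sqrt{\frac23}.
\end{equation}
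Let $\Sigma$ be the $s$ plane cut along $\pm i[1,\infty)$. On $\Sigma$ we have $\Re U>0$, so $h$ is analytic, has no zeros and has bounded argument. On the right bank of the upper cut $U=iv$ with $v>0$, and as $v$ increases
\begin{equation}
\arg h=-\frac\pi2-\theta,\qquad\arg dw=-\theta,\qquad\theta=\tfrac12\arctan v^3 .
\label{arc}
\end{equation}
The image of this bank is thus an arc that leaves the imaginary axis horizontally at $w(i)\equiv iy_0$. It turns monotonically and reaches $w=L$ at the angle $-\pi/4$.

This arc and its three mirror images bound a convex lens $D$. Since $s\mapsto w$ is one-to-one on the boundary, it maps $\Sigma$ conformally onto $D$, quadrant by quadrant. The maximum principle for $\arg h$ gives
\begin{equation}
-\tfrac{3\pi}4<\arg h\leq0\qquad(\Re s\geq0,\ \Im s\geq0,\ s\neq i).
\label{argh}
\end{equation}

On the closure of $D$, the function $U$ has poles only at $\pm L$ and zeros only at $\pm iy_0$. We remove these points by restricting to $|\Re w|\leq L-\delta$ and $|\Im w|\leq y_0-\delta$. The resulting compact convex set is called $D_\delta$.

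\subsection{Photon and nucleon wavefunctions}

The function $\varphi=\sqrt U\,j$ obeys $\varphi''=(Q^2+V)\varphi$, where $V=(2U^3+1)/9U^2$ is bounded on $D_\delta$. Let $w_0$ minimize $\Re(Qw)$ on $D_\delta$, and consider
\begin{equation}
\eta(w)=1+\frac1{2Q}\int_{w_0}^w\big(1-e^{-2Q(w-w')}\big)V(w')\eta(w')\,dw'.
\end{equation}
By convexity the integral can be taken along a straight line, on which the exponential is bounded by one. So $\eta=1+O(1/|Q|)$, and $e^{Qw}\eta$ solves the equation for $\varphi$. It follows that
\begin{equation}
j(w)=\tfrac12\big[K(w)+K(-w)\big],\qquad
K=\frac{e^{Qw}\eta(w)}{\sqrt U\,\eta(0)}=\frac{e^{Qw}}{\sqrt U}\big(1+O(1/|Q|)\big).
\label{K}
\end{equation}

We also need $G_0$ for large $Q$ with $\Re Q\geq0$. On $0<r=L-w\leq L$ the difference $V-2/r^2$ is bounded. The solution that behaves as $Q^2r^2/3$ at $r=0$ is therefore $\cosh Qr-\sinh(Qr)/Qr$, up to $O(e^{r\Re Q}/|Q|)$, and this estimate may be differentiated. Its Wronskian with $\varphi\simeq3j(L)/r$ equals $3Q^2j(L)$. Evaluating the same Wronskian at $w=0$ gives
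\begin{equation}
G_0=\frac{3Q}{\sinh QL+O(e^{L\Re Q}/|Q|)} .
\label{G0}
\end{equation}

For the nucleon we put $f_0^\pm=\rho^{1/2}e^{\pm\chi/2}$. Then (\ref{dirac}) becomes
\begin{equation}
\chi'=2(M_0\cosh\chi-MU),\qquad(\ln\rho)'=-2M_0\sinh\chi .
\label{riccati}
\end{equation}
We solve the first equation with $\chi=\chi_0+\chi_1/M+\dots$, where $\sinh\chi_0=s$. At each order the new coefficient of $\chi$ is multiplied by $s$, whose only zero is at $w=0$. Regularity there fixes the corresponding coefficient of $M_0$. All $\chi_i$ are then odd and analytic on $D_\delta$, and
\begin{equation}
M_0=M+\frac\omega2+O(1/M),\qquad\chi_1=\frac1{2s}\Big(\frac1{hU}-\omega U\Big).
\end{equation}
Integrating the second equation and normalizing, we obtain
\begin{equation}
f_0^\pm=\Big(\frac{M\omega}\pi\Big)^{1/4}\sqrt{A(s)\,(U\pm s)}\;e^{-M\int_0^ws\,dw}\big(1+O(1/M)\big),
\label{ground}
\end{equation}
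with
\begin{equation}
A(s)=\exp\Big[-\int_0^s\big(1-\omega h(\xi)\big)\frac{d\xi}\xi\Big].
\end{equation}

On the real axis we use two standard results for a single nondegenerate well \cite{Helffer}. First, the formal series is asymptotic to the true ground-state energy and wavefunction, uniformly on compact intervals. Second, the wavefunction obeys Agmon's decay estimate with the distance $\int_0^ws\,dw$. This distance diverges at the boundary. Hence, for any $N$, the $L^2$ norm of $Uf_0^\pm$ on $|w|>L-\delta$ is $O(e^{-NM})$ once $\delta$ is small enough.

To extend (\ref{ground}) to $D_\delta$, let $\Delta$ be the difference between $\chi$ and a sufficiently long truncation of its series. Along a vertical line in the upper half plane,
\begin{equation}
\frac{d\Delta}{d\Im w}=\big(2iMs+O(1)\big)\Delta+O(M\Delta^2)+O(M^{-2}),
\end{equation}
and $\Delta=O(M^{-2})$ on the real axis. Since $\Re(is)=-\Im s\leq0$, Gronwall's inequality keeps $\Delta=O(M^{-2})$. The error in $\ln\rho$ is then $O(1/M)$. The lower half plane follows by conjugation.

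The bound on $j$ and the Agmon estimate allow us to restrict (\ref{CP}) to $|w|\leq L-\delta$, with an error smaller than any prescribed exponential. The functions multiplying $J$ in (\ref{CP}) are even, so by (\ref{K}) we may then replace $J$ by $G_0K$.

\subsection{Resonance wavefunctions}

For $|E|>1$ there are two simple turning points $\pm w_E$, at which $U=|E|$. In the upper half of $D$ we define $k=\sqrt{U^2-E^2}$ with $\Im k\geq0$. On the real axis $k>0$ for $w>w_E$, and $k$ is imaginary between the turning points. On the upper arcs, $k=i|k|$ and $s=i|s|$.

By (\ref{arc}), $\Re\int k\,dw$ increases along both arcs away from $iy_0$, where the Dirac equation is regular. It also increases down any vertical line. Every point of the upper half of $D_\delta$ is therefore reached from $iy_0$ by a path on which it increases. Under this condition the Liouville--Green theorem \cite[Ch.~6]{Olver} gives a solution of (\ref{dirac}) with
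\begin{equation}
\begin{pmatrix}Y^+\\Y^-\end{pmatrix}=\frac1{\sqrt k}
\begin{pmatrix}(U-k)^{1/2}\\E\,(U-k)^{-1/2}\end{pmatrix}
e^{M\int_{w_E}^wk\,dw}\big(1+O(1/M)\big)
\label{Y}
\end{equation}
away from the turning points.

The connection formula for a simple turning point \cite[Chs.~11, 13]{Olver} gives, after a choice of overall sign,
\begin{equation}
f_n=c_nY+\overline{c_nY}\quad(w\text{ real}),\qquad
c_n=\frac{i+o(1)}{\sqrt{2T}},\qquad
T=\int_{-w_E}^{w_E}\frac{|E|\,dw}{\sqrt{E^2-U^2}} .
\label{split}
\end{equation}
The modulus of $c_n$ follows from averaging $(f_n^+)^2+(f_n^-)^2$ over the oscillations, which gives $4|c_n|^2T=2$. For $w>w_E$ it gives
\begin{equation}
\begin{pmatrix}f_n^+\\f_n^-\end{pmatrix}=\frac{1+o(1)}{\sqrt{2Tk}}
\begin{pmatrix}(U+k)^{1/2}\\E\,(U+k)^{-1/2}\end{pmatrix}e^{-M\int_{w_E}^wk\,dw}.
\label{decay}
\end{equation}
The Bohr--Sommerfeld level spacing is $|M_{n+1}|-|M_n|=\pi/T+o(1)$.

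Near $w_E$ we set $\frac23z^{3/2}=M\int_{w_E}^wk\,dw$. The formulas (\ref{Y}) and (\ref{decay}) then remain valid, with relative error $o(1)$, after the replacements
\begin{equation}
e^{-\frac23z^{3/2}}\to2\sqrt\pi\,z^{1/4}\Ai(z),\qquad
ie^{\frac23z^{3/2}}\to2\sqrt\pi\,z^{1/4}e^{i\pi/3}\Ai(e^{-2\pi i/3}z).
\label{airy}
\end{equation}

\section{Application: pair creation and resonance production}

\subsection{Timelike form factors}

The ratio $G^E_0/G_0$ is entire in $Q^2$, because the meson poles cancel in it. Define
\begin{equation}
\mathcal R(\sigma)=A(\sigma)\,(1+\sigma^2)^{1/4}\sqrt{\omega h(\sigma)}\;
\exp\Big(2M\int_0^\sigma w(s)\,ds\Big).
\end{equation}
We will show that for fixed $\sigma\neq0,\pm i$,
\begin{equation}
\frac{G_0^E}{G_0}=
\begin{cases}
\mathcal R(\sigma)\,\big(1+O(1/M)\big),&\sigma\in\Sigma,\\[1mm]
2\Re\mathcal R(iy+0)+O(|\mathcal R|/M),&\sigma=\pm iy,\ y>1 .
\end{cases}
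\label{elastic}
\end{equation}
The second line is the region $t>4M^2$. The same formula holds for $\mathcal P_0/G_0$, so that at leading order $G_0^M=[1+g(1+\sigma^2)]\,G_0^E$.

By (\ref{K}) and (\ref{ground}), the integrands of $\mathcal C_0/G_0$ and $\mathcal P_0/G_0$ are both
\begin{equation}
\sqrt{\frac{M\omega}\pi}\,A\sqrt U\,e^{2M\Phi_0}\big(1+O(1/M)\big),\qquad
\Phi_0=\sigma w-\int_0^ws\,dw .
\end{equation}
Since $d\Phi_0=(\sigma-s)h\,ds$, there is a saddle at $s=\sigma$. We must show that it dominates. By symmetry we may take $\sigma$ in the closed first quadrant.

We start from the line $s=\sigma+\xi e^{i\pi/6}$, on which
\begin{equation}
\frac{d\Re\Phi_0}{d\xi}=-\xi\,\Re\big(e^{i\pi/3}h\big).
\end{equation}
By (\ref{argh}), $\Re\Phi_0$ decreases on both sides of the saddle as long as the line stays in the quadrant. We follow it forward to infinity and backward until it meets an axis. There are three cases.
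\begin{itemize}
\item It meets the segment $[0,i]$. We stop there.
\item It meets the real axis. We continue along that axis to $s=0$. Here $d\Re\Phi_0/ds=(\Re\sigma-s)h>0$, so the descent continues.
\item It meets the cut. We continue down the right bank to $s=i$. With $s=i\xi$ we have $d\Phi_0/d\xi=(\xi-\Im\sigma+i\Re\sigma)h$. The first factor has argument in $[\pi/2,\pi]$, and by (\ref{arc}) the second has argument in $(-3\pi/4,-\pi/2)$. The product has positive real part, so the descent continues.
\end{itemize}
In each case we have a path from the imaginary $w$ axis to $L$. We complete it by its image under $w\to-\bar w$, for which
\begin{equation}
\Re\Phi_0(-\bar w)=\Re\Phi_0(w)-2\Re\sigma\,\Re w .
\label{mirror}
\end{equation}

Near $w=L$ we have $\int s\,dw=9/(L-w)+O(1)$ and $|\arg(L-w)|\leq\pi/4$. Thus $\Re\Phi_0\to-\infty$ at the corners of $D$, and we can return to the real axis along $\Re w=\pm(L-\delta)$ at negligible cost. If the path passes through $iy_0$, then $\Re\Phi_0$ there is strictly below its saddle value, and we bypass this point along a short chord. The contour now lies in $D_\delta$.

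For $\Re\sigma>0$, (\ref{mirror}) shows that the saddle is the unique maximum. For $\sigma=iy$ with $y<1$, the two halves of the contour meet at the saddle and leave it through opposite valleys. For $y>1$, the mirror saddle has the same height and gives the complex conjugate contribution. The Gaussian integral is $\sqrt{\pi h/M}$ and the saddle value is $\Phi_0=\int_0^\sigma w\,ds$. This proves (\ref{elastic}).

For $\Re\sigma>0$ we can insert (\ref{G0}) to obtain
\begin{equation}
G_0^E=12M\sigma\,A(\sigma)(1+\sigma^2)^{1/4}\sqrt{\omega h(\sigma)}\;e^{-S_0(\sigma)}\big(1+O(1/M)\big),
\label{Gel}
\end{equation}
where
\begin{equation}
S_0(\sigma)=2M\int_0^\sigma\ell\big(\sqrt{1+\xi^2}\big)\,d\xi .
\label{S0}
\end{equation}

At tree level the vector mesons have zero width. As usual \cite{PQW}, we smooth over them by approaching the timelike axis from complex $t$, taking $M\to\infty$ first. The pair-creation cross section is quadratic in $G_0^E$ and $G_0^M$, so it scales as $e^{-2\Re S_0}$, with
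\begin{equation}
\Re S_0=2M\int_0^{\sqrt t/2M}\Im w(i\xi+0)\,d\xi .
\label{pair}
\end{equation}
This exponent increases strictly with $t$, and it grows like $6M^{1/2}t^{1/4}$ for $t\gg M^2$.

For $\xi\le1$ we have $\Im w=\frac32\int_{\sqrt{1-\xi^2}}^1(1-v^3)^{-1/2}dv$. Exchanging the integrals gives the limit at threshold,
\begin{equation}
\Re S_0\big|_{t\to4M^2}=3M\int_0^1\frac{1-\sqrt{1-v^2}}{\sqrt{1-v^3}}\,dv\approx1.44\,M .
\label{threshold}
\end{equation}
Just above threshold the cross section is thus suppressed by about $\exp(-0.034\,\lambda N_c)$.

It is instructive to compare with the boost prescription \cite{LP,Ji,Holzwarth}. Up to powers of $1+\sigma^2$, it replaces $Q$ by $Q/\sqrt{1+\sigma^2}$ in $G_0$. Its exponent is then $2ML\sigma/\sqrt{1+\sigma^2}$, whereas $S_0=2ML\sigma-M\sigma^2/\omega+\dots$. The prescription misses the first correction. It also gives an exponent that diverges at threshold and decreases above it, contrary to (\ref{pair}) and (\ref{threshold}).

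\subsection{Transition form factors}

Now let $\sigma>0$ and $|E|>1$. We introduce
\begin{equation}
x=\frac{4\sigma^2}{4\sigma^2+E^2-1},\qquad s_*=\frac\sigma x,\qquad k_*=2\sigma-s_*,\qquad U_*=\sqrt{1+s_*^2}=\sqrt{E^2+k_*^2}.
\end{equation}
Up to corrections of relative order $1/M$, $x$ is the Bjorken variable. In the Breit frame the nucleon has momentum $-Ms_*$, the resonance has momentum $Mk_*$, and both have energy $MU_*$. Note that $k_*$ has the sign of $x-\frac12$.

Our result, uniformly for $\sigma$ and $x$ in compact subsets of $(0,\infty)$ and $(0,1)$, is
\begin{equation}
(G_n^E)^2=18\sqrt{\pi\omega}\,M^{3/2}\;\frac{\sigma\,A(s_*)\,h(s_*)\,\big[4\sigma^2+(E+1)^2\big]}{T\,U_*}\;e^{-2S}\,\big(1+o(1)\big),
\label{main}
\end{equation}
\begin{equation}
S=M\int_0^{s_*}\ell\big(\sqrt{1+\xi^2}\big)\,d\xi+M\int_0^{k_*}\ell\big(\sqrt{E^2+\xi^2}\big)\,d\xi,
\label{S}
\end{equation}
\begin{equation}
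G_n^M=\big[1+g\,U_*^2\,(1+o(1))\big]\,G_n^E .
\label{mainM}
\end{equation}
Both parities are included through the sign of $E$. At $|E|=1$, the exponent (\ref{S}) reduces to (\ref{S0}).

To derive these formulas, let $w_*=w(s_*)\geq w_E$, and take $\delta$ so small that $w_*<L-\delta$. We split the integrals at
\begin{equation}
w_1=w_*\quad(x<\tfrac12),\qquad w_1=w_E\quad(x\geq\tfrac12).
\end{equation}
To the right of $w_1$ we stay on the real axis and use (\ref{decay}). The integrand contains $e^{M\Phi_-}$, where
\begin{equation}
\Phi_\pm=2\sigma w-\int_0^ws\,dw\pm\int_{w_E}^wk\,dw .
\end{equation}
The function $\Phi_-$ is concave, because $s$ and $k$ both increase.

To the left of $w_1$ we use (\ref{split}). For real $Q$ we can choose $K$ real on the real axis, so it suffices to treat the term with $Y$, which contains $e^{M\Phi_+}$. We move its contour so that it rises vertically from $-L+\delta$, follows the upper boundary of $D_\delta$, and descends vertically to $w_1$.

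We claim that $\Re\Phi_+$ has its unique maximum on this contour at $w_1$. Since $k-s=-(E^2-1)/(k+s)$,
\begin{equation}
\frac{\partial\Re\Phi_+}{\partial\Im w}=-\Im(k-s)=-(E^2-1)\frac{\Im(k+s)}{|k+s|^2}<0
\label{vertical}
\end{equation}
in the upper half of $D$. Hence each vertical segment has its maximum at its foot.

Next, write $\Re\Phi_+=2\sigma\Re w+\psi$. The function $\psi$ is symmetric under $w\to-\bar w$ and has a finite limit $\psi(L)$. It decreases on the real interval $(w_E,L)$, where $k<s$. Along the right arc it increases towards $L$, because $d\psi=(|k|-|s|)\sin\theta\,|dw|$ by (\ref{arc}). We can now bound the remaining pieces.
\begin{itemize}
\item On the right arc, $\Re\Phi_+$ is at most its value directly above $w_1$, which is less than $\Phi_+(w_1)$.
\item On the left arc, $\Re\Phi_+\leq\psi(L)<\psi(w_1)<\Phi_+(w_1)$.
\item At the foot of the left segment, $\Re\Phi_+<\psi(L-\delta)<\Phi_+(w_1)$.
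\end{itemize}
The chord near $iy_0$ preserves these strict inequalities for small $\delta$. This proves the claim.

Suppose first that $x>\frac12$. Then $\Phi_-'=2\sigma-s-k$ vanishes at $w_*$, with $\Phi_-''=-2\sigma/(hk_*)$. The deformed part is exponentially smaller, since $\Phi_+(w_E)=\Phi_-(w_E)<\Phi_-(w_*)$.

If $x<\frac12$, then $\Phi_+'=2\sigma-s+k$ vanishes at $w_*$, with $\Phi_+''=2\sigma/(h|k_*|)$. The vertical segment gives half a Gaussian, whose factor $-i$ cancels the phase of $c_n$. The conjugate term gives the other half. The real part of the contour is now exponentially smaller, since $\Phi_-$ decreases on it and $\Phi_-(w_*)<\Phi_+(w_*)$.

In both cases the Gaussian integral combines with the factor $|k_*|^{-1/2}$ in the wavefunction to give $\sqrt{\pi h/M\sigma}$. Integration by parts shows that the saddle value $\Phi_*$ obeys
\begin{equation}
M\Phi_*=QL-S .
\label{saddlevalue}
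\end{equation}

It remains to cover $k_*\to0$, where the saddle approaches the turning point. If $M^{1/3}|k_*|\to\infty$, the Gaussian has width $(|k_*|/M)^{1/2}$. This is much smaller than its distance from $w_E$, which is of order $k_*^2$. The competing piece is suppressed exponentially in $M|k_*|^3$, and the calculation is unchanged.

If $M^{1/3}k_*$ stays bounded, we use (\ref{airy}). Let $b=2s/h$ at $w_E$, so that
\begin{equation}
k^2\simeq b\,(w-w_E),\qquad z\simeq(M^2b)^{1/3}(w-w_E),
\end{equation}
and put $\nu=(M/b)^{1/3}k_*$. For bounded $z$, the photon and nucleon exponentials together give $e^{M\Phi_\pm(w_E)}e^{\nu z}(1+o(1))$. By (\ref{vertical}) and the concavity of $\Phi_-$, the rescaled integrand is $O(\exp(-c|z|^{3/2}))$ near $w_E$ on the vertical and real pieces, for some $c>0$. Dominated convergence reduces the integral to
\begin{equation}
\frac{2\sqrt\pi}{\sqrt{Mb}}\int\Ai(z)\,e^{\nu z}\,dz=\frac{2\sqrt\pi}{\sqrt{Mb}}\,e^{\nu^3/3}.
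\end{equation}
The left half of this integral runs along the two vertical rays. The identity is standard for $\nu>0$, and with this contour it extends to all $\nu$ by analyticity.

Now $b\to4\sigma/h$, so the prefactor is again $\sqrt{\pi h/M\sigma}$. Moreover $M\Phi_\pm(w_E)+\nu^3/3=M\Phi_*+o(1)$. We thus recover the same expression. Every sequence of parameters has a subsequence in one of the regimes just treated, so the estimate is uniform.

Finally we evaluate the spinor factors at the saddle. Put $Z=(U_*+k_*)(U_*+s_*)$. For either sign of $k_*$, the combinations in $\mathcal C_n$ and $\mathcal P_n$ give
\begin{equation}
\alpha=\frac{Z+E}{\sqrt Z},\qquad U_*\beta=U_*\,\frac{U_*+k_*+E(U_*+s_*)}{\sqrt Z},
\end{equation}
respectively. Using $E^2/Z=(U_*-k_*)(U_*-s_*)$ we find
\begin{equation}
\alpha^2=4\sigma^2+(E+1)^2,\qquad\alpha\beta=2U_*(E+1).
\end{equation}
Collecting all factors,
\begin{equation}
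\mathcal C_n\simeq\frac{G_0\,\alpha}{2\sqrt{2T}}\Big(\frac{M\omega}\pi\Big)^{1/4}\sqrt{\frac{A}{U_*}}\sqrt{\frac{\pi h}{M\sigma}}\;e^{M\Phi_*},
\qquad\frac{\mathcal P_n}{\mathcal C_n}\simeq\frac{2U_*^2(E+1)}{\alpha^2}.
\end{equation}
With (\ref{G0}), (\ref{saddlevalue}) and (\ref{sachs}), these are (\ref{main}) and (\ref{mainM}).

\subsection{Structure functions and a sum rule}

The resonance contribution to the transverse structure function is \cite{B1,B2}
\begin{equation}
F_1=\frac12\sum_n\big[Q^2+(M_n-M_0)^2\big](G_n^M)^2\,\delta(W^2-M_n^2),
\end{equation}
where $W$ is the final invariant mass. As in \cite{PS,B2}, we replace the sum of delta functions by the level density, which is $T/(2\pi M|E|)$. The identity
\begin{equation}
\big[4\sigma^2+(E-1)^2\big]\big[4\sigma^2+(E+1)^2\big]=16\sigma^2U_*^2
\end{equation}
shows that the two parities contribute equally. We obtain
\begin{equation}
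F_1(x,Q^2)\simeq72\sqrt{\frac\omega\pi}\,M^{5/2}\,\frac{\sigma^3\,U_*A(s_*)h(s_*)}{|E|}\,\big(1+gU_*^2\big)^2\,e^{-2S}.
\label{F1}
\end{equation}

At fixed $Q$ we have $E^2=1+4\sigma(\sigma-k_*)$. Differentiating (\ref{S}) gives
\begin{equation}
\frac{dS}{dk_*}=2M\sigma\int_0^{k_*}\frac{h(s)}s\,d\xi,\qquad s=\sqrt{E^2-1+\xi^2}.
\end{equation}
For every $Q$, the exponent therefore has a unique minimum at $k_*=0$, that is, at $x=\frac12$. The resonance is then produced at rest in the Breit frame. Near the minimum,
\begin{equation}
2S=S_0(2\sigma)+Mh(2\sigma)\,k_*^2\,\big(1+O(k_*)\big).
\label{minimum}
\end{equation}

The total strength can be computed independently. Since $G_n^E=\int f_n^+f_0^+J\,dw$, completeness gives $\sum_n(G_n^E)^2=\int(f_0^+J)^2dw$. This is a real Laplace integral with saddles at $s=\pm2\sigma$. By (\ref{K}), (\ref{G0}) and (\ref{ground}) it equals
\begin{equation}
72M^2\sigma^2A(2\sigma)\sqrt{\omega h(2\sigma)}\;e^{-S_0(2\sigma)}\big(1+O(1/M)\big).
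\label{closure}
\end{equation}
Comparing with (\ref{Gel}), we find a relation between inclusive and elastic scattering,
\begin{equation}
\sum_n\big[G_n^E(Q)\big]^2=\frac{3Q}2\Big(1+\frac{Q^2}{M^2}\Big)^{-1/4}G_0^E(2Q)\,\big(1+O(1/M)\big).
\label{sumrule}
\end{equation}

We can also sum (\ref{main}) over a fixed small window around $x=\frac12$. At its center $|E|=U_*$ and $dn=(2M\sigma T/\pi U_*)\,|dk_*|$. The bracket in (\ref{main}), averaged over parity, is $2U_*^2$. The Gaussian integral from (\ref{minimum}) then reproduces the leading term of (\ref{closure}).

This checks the prefactor in (\ref{main}). It also proves that all the other states together, including those with $x$ near $0$ or $1$, carry a vanishing fraction of the sum. Since $k_*\simeq4\sigma(x-\frac12)$, the normalized weights $(G_n^E)^2$ approach a Gaussian distribution in $x$, with
\begin{equation}
\text{mean }\ \frac12,\qquad\text{variance }\ \frac{M}{8Q^2\,h(Q/M)} .
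\label{gauss}
\end{equation}

\section{Conclusion}

We have extended the form factors of \cite{BBIT} to relativistic recoil, to highly excited final states of both parities, and to the timelike region, within the action (\ref{action}). In \cite{BBIT,B1,B2} recoil enters through the spinors and the kinematics. Here it also selects the point of the fifth dimension at which the photon is absorbed, namely where the local baryon mass equals the Breit-frame energy. This changes the form factors by an exponential factor. On the timelike side that point is complex, and it supplies the coefficient of the suppression predicted in \cite{Witten}. A peak near $x=\frac12$ is already visible, for large dimension $\Delta$, in the conformal result $x^{\Delta+1}(1-x)^{\Delta-2}$ of \cite{PS}. Equations (\ref{F1}) and (\ref{gauss}) locate the peak and give its shape in a confining background at any fixed $Q/M$.

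Several questions remain open. We have included only the spin-$\frac12$ states excited along $w$, and not the size mode or the higher spins. At the saddles all three five-dimensional momenta are on shell, which suggests that the exponents are insensitive to the operators omitted from (\ref{action}), but we have not proved this or controlled loop corrections. The corresponding problem in the Skyrme model with pions alone is not solved here.

\end{document}
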